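\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\def\remark{\smallskip\noindent\textbf{Remark.} }
\def\proof{\smallskip\noindent{\it Proof. \ }}
\def\eop{$\enspace\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Attractive fixed points, line bundles and the Anderson--Payne conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

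\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a normal complete variety, in any characteristic, with a torus action whose fixed points are all attractive. We show that $\Pic(X)$ is dual to the Chow group of curves, that it can be read off the graph of invariant curves, and that every nef line bundle on $X$ is globally generated.

Next let $\Pi\subset G/P$ be a projected Richardson variety. We deduce a conjecture of Anderson and Payne: all line bundles on $\Pi$ are defined over $\Z$, and $\Pic(\Pi)$ is dual to $A_1(\Pi)$ in every characteristic.

Finally, we compute the Picard group of the normalization of any torus-stable subvariety of a Grassmannian. This includes all positroid varieties.
\end{abstract}

\section{Main results.}

This note describes the line bundles on projected Richardson varieties, over the integers and over an arbitrary algebraically closed field. The description was conjectured by Anderson and Payne \cite{AP}. It will come out of a theorem on torus actions in which Richardson varieties play no role, so we begin with that theorem.

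Fix an algebraically closed field $k$ of any characteristic. Varieties are irreducible and reduced. Let $T$ be a torus with character lattice $M$, and let $X$ be a normal complete variety with a $T$-action. A point $x$ of the fixed point set $X^T$ is called {\it attractive} if the weights of $T$ in the Zariski tangent space at $x$ lie in an open half-space.

Assume that all fixed points are attractive. This holds for complete toric varieties. It also holds for the normalization of any closed $T$-stable subvariety of a flag variety (see the Remark after Lemma \ref{chart}). Note that we do not assume that $X$ is rational, or that it has rational singularities.

By a {\it $T$-curve} we mean the closure of a one-dimensional orbit. We will see that the set $X^T$ and the set $\CC$ of $T$-curves are finite, and that every $C\in\CC$ contains exactly two fixed points $x,y$, its {\it ends}. The normalization of $C$ is $\PP^1$. Take a coordinate function on it with a zero over $x$ and a pole over $y$, and write $\alpha_{C,x}\in M$ for its weight. Thus $\alpha_{C,y}=-\alpha_{C,x}\neq 0$.

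Let $\ZZ(X)$ be the group of maps $\lambda:X^T\to M$ for which there is a function $n:\CC\to\Z$ with
\begin{equation}\label{gkm}
\lambda_y-\lambda_x\,=\,n(C)\cdot\alpha_{C,x}\qquad\text{for every $C\in\CC$ with ends $x,y$.}
\end{equation}
The constant maps form a subgroup $M\subset\ZZ(X)$. Write $A_1(X)$ for the Chow group of one-cycles, and put $A_1(X)^\vee=\Hom(A_1(X),\Z)$. Taking degrees on curves gives a homomorphism
\begin{equation}\label{degmap}
\deg:\ \Pic(X)\longrightarrow A_1(X)^\vee .
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a normal complete $T$-variety whose fixed points are all attractive.

{\rm (i)} The map \eqref{degmap} is an isomorphism.

{\rm (ii)} A function $n:\CC\to\Z$ has the form $C\mapsto\deg(L|_C)$ for a line bundle $L$ if and only if \eqref{gkm} has a solution $\lambda$. This gives an isomorphism $\Pic(X)\simeq\ZZ(X)/M$.

{\rm (iii)} A line bundle of non-negative degree on every $T$-curve is globally generated. If all these degrees are positive, it is ample.
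\end{theorem}

For toric varieties, (i) is due to Fulton and Sturmfels \cite{FS}, while (ii) and (iii) are classical. For analogues on spherical varieties see \cite{Br}, \cite{FMSS}. Conditions of the form \eqref{gkm} describe the equivariant cohomology of equivariantly formal spaces \cite{GKM}, and rational operational Chow rings \cite{Go}. The issue in Theorem \ref{main} is to produce an actual line bundle on a singular variety, without passing to a multiple.

\begin{corollary}\label{cone}
If moreover $X$ is projective, then its cone of curves is spanned by the $T$-curves. For each face $F$ of this cone there is a morphism $g:X\to X'$ to a projective variety, with $g_*\OO_X=\OO_{X'}$, that contracts exactly the curves in $F$. A line bundle is pulled back from $X'$ if and only if it has degree zero on $F$.
\end{corollary}

We turn to Richardson varieties. Let $G$ be a split simply connected semisimple group, with maximal torus $T$, opposite Borel subgroups $B,B^-\supset T$, and a parabolic subgroup $P\supset B$. For $u\leq w$ in the Weyl group, the {\it Richardson variety} is the intersection of the closures of $B^-uB/B$ and $BwB/B$ in $G/B$. Its image $\Pi\subset G/P$ is a {\it projected Richardson variety} \cite{KLS}. Schubert and Richardson varieties in $G/P$ are of this form, and so are positroid varieties. The construction makes sense over $\Z$ and gives a scheme $\Pi_\Z$. We write $\Pi_k$ for the variety over $k$.

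Anderson and Payne \cite{AP} proved that the degree map of $\Pi_k$ is always injective. Using the topology of klt singularities they showed that it is bijective in characteristic zero, and hence outside a finite set of characteristics depending on $\Pi$. Bijectivity in all characteristics was known for Schubert varieties \cite[\S XII]{Ma}. By work of Buch, described in \cite{AP}, it was also known for Richardson varieties in cominuscule $G/P$ not of type $E$. Conjecture 4 of \cite{AP} says that $\Pic(\Pi_{\Qb})$ is always generated by line bundles defined over $\Z$. We prove it in the following stronger form.

\begin{theorem}\label{richardson}
For every projected Richardson variety and every algebraically closed field $k$, both maps
$$\Pic(\Pi_\Z)\longrightarrow\Pic(\Pi_k)\longrightarrow A_1(\Pi_k)^\vee$$
are isomorphisms. A line bundle on $\Pi_\Z$ whose restriction to $\Pi_k$ is nef is globally generated on $\Pi_\Z$.
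\end{theorem}

In a Grassmannian the answer is completely explicit.

\begin{corollary}\label{matroid}
Let $Z$ be a closed subvariety of a Grassmannian, stable under the diagonal torus, and let $X$ be its normalization. Then $\Pic(X)\simeq\Z^c$, where $c$ is the number of connected components with at least two elements in the matroid of a general point of $Z$. If $c=1$, the Pl\"ucker line bundle is a generator.
\end{corollary}

\section{Proof of Theorem \ref{main}.}

Put $N_\R=\Hom(M,\R)$. Every valuation of the function field $K=k(X)$ will give a covering of $N_\R$ by polyhedra, one for each fixed point. Such coverings are familiar from toric schemes over valuation rings \cite[Ch.~IV]{KKMS} and from polyhedral divisors \cite{AH}. We will write down candidates for the local equations of a divisor with prescribed degrees. To compare their orders along a prime divisor we will build a piecewise affine function for the corresponding covering. This function exists locally by toric geometry, and globally because $N_\R$ is simply connected.

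An {\it eigenfunction of weight} $\mu$ is a non-zero $a\in K$ such that $a(tp)=\mu(t)a(p)$. By Sumihiro's theorem \cite{Su}, every $x\in X^T$ has a $T$-stable affine neighborhood $U_x$. Its coordinate ring $A_x=\bigoplus_\mu A_{x,\mu}$ is graded by $M$.

\begin{lemma}\label{chart}
There is a cocharacter $\nu_x$ which is positive on the weight of every non-constant homogeneous element of $A_x$. In particular $A_{x,0}=k$. We have $U_x=\{p\in X\mid x\in\overline{Tp}\}$. The sets $U_x$ cover $X$, and $X^T$ is finite.
\end{lemma}

\proof
Let $\mathfrak m\subset A_x$ be the ideal of $x$, and choose $\nu_x$ positive on the weights of $\mathfrak m/\mathfrak m^2$. By Krull's intersection theorem, a non-zero homogeneous element of $\mathfrak m$ has non-zero image in some $\mathfrak m^j/\mathfrak m^{j+1}$ with $j\geq1$. So $\nu_x$ is positive on its weight. Elements of non-zero weight lie in $\mathfrak m$. If $a$ has weight zero, then so does $a-a(x)\in\mathfrak m$, whence $a$ is constant.

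It follows that $\lim_{t\to0}\nu_x(t)p=x$ for all $p\in U_x$. Conversely, an orbit with $x$ in its closure meets $U_x$, and so lies in $U_x$. Every orbit closure contains a fixed point, since $X$ is complete. Hence the $U_x$ cover $X$. Each contains only one fixed point, so $X^T$ is finite.
\eop

\remark The first assertion of the lemma holds for any affine $T$-variety with an attractive fixed point, normal or not. It passes to the normalization, because an integral homogeneous element of non-positive $\nu_x$-degree is constant. Now $G/P$ is covered by the translates of the big cell, each of which has an attractive fixed point. So the normalization of a closed $T$-stable subvariety $Z\subset G/P$ has exactly one fixed point over each point of $Z^T$, and these points are attractive. $\enspace\lozenge$
\medskip

Let $Z\subset X$ be a closed $T$-stable subvariety. By Lemma \ref{chart}, $Z$ meets $U_x$ if and only if $x\in Z$. Write $r(Z)$ for the largest dimension of an orbit in $Z$. For any $x\in Z^T$ it equals the rank of the set of weights of $k[Z\cap U_x]$.

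\begin{lemma}\label{rankone}
A $T$-curve has exactly two fixed points. If $r(Z)=0$, then $Z$ is a fixed point. If $r(Z)=1$, then $Z$ is a $T$-curve. The set $\CC$ is finite.
\end{lemma}

\proof
The normalization $\PP^1$ of a $T$-curve has two fixed points. If they had the same image $x$, the curve would lie in the affine variety $U_x$, which is impossible. The case $r(Z)=0$ is clear, as $X^T$ is finite.

Let $r(Z)=1$. A general point $p\in Z$ lies in $U_x$ for all $x\in Z^T$. So $Z^T$ consists of the two ends $x,y$ of $\overline{Tp}$. Then every $T$-curve in $Z$ has ends $x,y$. Therefore the variety
$$(Z\cap U_x)\smallsetminus\{x\}\,=\,Z\cap U_x\cap U_y$$
is affine. The complement of a point in an affine variety of dimension $\geq2$ is never affine, so $\dim Z=1$.

Finally, fix homogeneous generators of $A_x$. On a $T$-curve $C$ through $x$, some generator of weight $\mu\neq0$ does not vanish. Hence $C$ is fixed pointwise by the codimension one subtorus killed by $\mu$. By the previous paragraph, $C$ is an irreducible component of the fixed locus of this subtorus. This leaves finitely many possibilities.
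\eop

We now introduce the polyhedra. By a {\it valuation} we mean a valuation $v:K^*\to\R$ which is trivial on $k$. The trivial valuation is allowed. Given $v$ and $\nu\in N_\R$, put
$$v_\nu(a)=v(a)+\langle\mu,\nu\rangle\qquad\text{for an eigenfunction $a$ of weight $\mu$.}$$
The eigenfunctions span an $M$-graded algebra with fraction field $K$. Extend $v_\nu$ to this algebra by taking the minimum over homogeneous components. By the argument of Gauss's lemma, this defines a valuation of $K$.

Since $X$ is complete, $v_\nu$ has a unique center on $X$. Let $Z(\nu)$ be the closure of the center. The center lies in $U_x$ exactly when $v_\nu\geq0$ on $A_x$. In that case the ideal of $Z(\nu)$ in $A_x$ is $\{a\mid v_\nu(a)>0\}$. This ideal is homogeneous, so $Z(\nu)$ is $T$-stable. Put
$$P_x=\{\nu\in N_\R\mid x\in Z(\nu)\}.$$
If $a_1,\dots,a_m$ are non-constant homogeneous generators of $A_x$, of weights $\mu_1,\dots,\mu_m$, then
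\begin{equation}\label{poly}
P_x=\{\nu\in N_\R\mid v(a_i)+\langle\mu_i,\nu\rangle\geq0\ \text{ for all }i\}.
\end{equation}
So the $P_x$ are closed convex polyhedra that cover $N_\R$. Each has non-empty interior, since $t\nu_x$ is an interior point for $t\gg0$. Both $Z(\nu)$ and $P_x$ depend on $v$.

For a closed $T$-stable subvariety $Z$ and $x\in Z^T$, let $\sigma_x(Z)\subset N_\R$ be the cone dual to the set of weights of $k[Z\cap U_x]$.

\begin{lemma}\label{local}
Fix $v$ and $\nu$, and put $Z=Z(\nu)$. For all sufficiently small $\eps\in N_\R$, we have $\nu+\eps\in P_x$ if and only if $x\in Z$ and $\eps\in\sigma_x(Z)$. In that case $Z(\nu+\eps)\cap U_x$ is cut out in $Z\cap U_x$ by the homogeneous functions whose weights are positive on $\eps$.
\end{lemma}

\proof
If $x\notin Z$, then $\nu$ lies outside the closed set $P_x$ and there is nothing to prove. Let $x\in Z$. Choose the $a_i$ so that they include generators of the ideal of $Z$. If $a_i$ vanishes on $Z$, then $v_\nu(a_i)>0$, and so $v_{\nu+\eps}(a_i)>0$ for small $\eps$. If a homogeneous element $a\in A_x$ of weight $\mu$ does not vanish on $Z$, then $v_\nu(a)=0$, and so $v_{\nu+\eps}(a)=\langle\mu,\eps\rangle$. The $a_i$ of the second kind generate $k[Z\cap U_x]$. Both assertions follow.
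\eop

For $\nu\in P_x$, the number $r(Z(\nu))$ is the rank of the set of those $\mu_i$ for which equality holds in \eqref{poly}. Hence all points with $r(Z(\nu))\geq2$ lie in a finite union $\Sigma$ of affine subspaces of codimension two. By Lemmas \ref{rankone} and \ref{local}, a point $\nu\notin\Sigma$ is of one of the following two kinds.
\begin{itemize}
\item $Z(\nu)$ is a fixed point $x$. Then $\nu$ is interior to $P_x$ and lies in no other polyhedron.
\item $Z(\nu)$ is a $T$-curve $C$ with ends $x,y$. Then $\nu$ lies only in $P_x$ and $P_y$. Near $\nu$ these are the half-spaces $\langle\alpha_{C,x},\eps\rangle\geq0$ and $\langle\alpha_{C,x},\eps\rangle\leq0$, respectively.
\end{itemize}
Any point $\nu$ with $Z(\nu)=C$ will be called a {\it wall point of type} $C$.

Fix a function $n:\CC\to\Z$ and a convex open set $\Omega\subset N_\R$. Call a function $\varphi:\Omega\to\R$ {\it $n$-admissible} if it satisfies two conditions. First, on each non-empty $\Omega\cap P_x$ it agrees with an affine function $\ell_x$. Second, whenever $\Omega$ contains a wall point of type $C$ with ends $x,y$, the linear parts satisfy
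\begin{equation}\label{bend}
d\ell_y-d\ell_x=n(C)\cdot\alpha_{C,x}.
\end{equation}
Such a function is continuous. The difference of two $n$-admissible functions is affine near every point of $\Omega\smallsetminus\Sigma$, and this set is connected and dense in $\Omega$. Therefore
\begin{equation}\label{unique}
\text{\it two $n$-admissible functions on $\Omega$ differ by an affine function.}
\end{equation}

\noindent\textbf{Proof of part (iii), and of injectivity in part (i).}
The Chow groups of a $T$-variety are generated by the classes of $T$-stable subvarieties \cite[Theorem 1]{FMSS}. In particular, $A_1(X)$ is generated by the $T$-curves, and any line bundle $L$ is isomorphic to $\OO(D)\subset K$ for a $T$-stable Cartier divisor $D$. The sections of $\OO(D)$ over $U_x$ form a graded invertible $A_x$-module. By Lemma \ref{chart} and the graded Nakayama lemma, this module is generated by one eigenfunction $t_x$. Let $\lambda_x$ be its weight.

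Let $C$ be a $T$-curve with ends $x,y$, and let $z$ be the coordinate of weight $\alpha_{C,x}$ on its normalization. The function $t_y/t_x$ is a unit on $U_x\cap U_y$. It pulls back to a non-zero multiple of $z^{d}$, where $d=\deg(L|_C)$. Hence
\begin{equation}\label{degree}
\lambda_y-\lambda_x=\deg(L|_C)\cdot\alpha_{C,x}.
\end{equation}
Put $n(C)=\deg(L|_C)$. Given a valuation $v$, set $\ell_x(\nu)=v_\nu(t_x)$. If $\nu\in P_x\cap P_y$, then $v_\nu$ has its center in $U_x\cap U_y$, so $\ell_x(\nu)=\ell_y(\nu)$. Thus the $\ell_x$ glue to a function $\varphi$ on $N_\R$, which is $n$-admissible by \eqref{degree}.

Assume that $n\geq0$. By \eqref{bend}, near a wall point we have $\varphi=\min(\ell_x,\ell_y)$. So $\varphi$ is concave on every segment that misses $\Sigma$. Such segments are dense, hence $\varphi$ is concave. Since $P_y$ has non-empty interior, it follows that $\varphi\leq\ell_y$ everywhere, for each $y\in X^T$.

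Apply this to $v=\ord_E$, where $E$ is a prime divisor meeting $U_x$. Then $0\in P_x$, and we get $\ord_E(t_x)\leq\ord_E(t_y)$. As $X$ is normal, this means that
\begin{equation}\label{regular}
t_y/t_x\in A_x\qquad\text{for all }x,y\in X^T.
\end{equation}
Thus $t_y$ is a global section that generates $L$ on $U_y$, and $L$ is globally generated.

If $n=0$, then $\varphi$ is affine by \eqref{unique}, so all the $\lambda_x$ are equal. By \eqref{regular} the ratios $t_y/t_x$ lie in $A_{x,0}=k$, so $L$ is trivial. Hence \eqref{degmap} is injective.

If $n>0$, consider the equivariant morphism to projective space given by the sections $t_y$. The points that are not isolated in their fibers form a closed $T$-stable set. If this set were non-empty, it would contain a fixed point. The fiber through that point would be $T$-stable and of positive dimension. It would contain a non-trivial orbit closure, hence a $T$-curve, on which $L$ would have degree zero. So the morphism is finite and $L$ is ample.
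\eop

It remains to construct line bundles. Recall that the normalization $\widetilde Y$ of an orbit closure $Y\subset X$ is a complete toric variety for a quotient of $T$. For $x\in Y^T$, the ring $k[Y\cap U_x]$ is the semigroup algebra of its set of weights. So $\widetilde Y^T=Y^T$, and the maximal cones of the fan of $\widetilde Y$, pulled back to $N_\R$, are the cones $\sigma_x(Y)$.

Call $n:\CC\to\Z$ {\it balanced} if, for every orbit closure $Y$, there is a map $m:Y^T\to M$ such that
\begin{equation}\label{balanced}
m_y-m_x=n(C)\cdot\alpha_{C,x}\qquad\text{for every $T$-curve $C\subset Y$ with ends $x,y$.}
\end{equation}

\begin{lemma}\label{toric}
If $\delta\in A_1(X)^\vee$, then the function $n(C)=\delta([C])$ is balanced.
\end{lemma}

\proof
This is the toric case of the theorem \cite{FS}; we recall the argument. Let $\pi:\widetilde Y\to X$ be the natural finite map. The $T$-curves $D\subset\widetilde Y$ correspond to the walls of the fan. We look for $m$ such that
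$$m_y-m_x=\delta(\pi_*[D])\cdot\alpha_{D,x}$$
for every $D$ with ends $x,y$. It is enough to check that these increments add up to zero around each cone of codimension two. The walls around such a cone give the boundary curves $D_i$ of a toric surface. Their weights $\alpha_i$, taken in cyclic order, are the primitive ray generators of that surface, rotated by a right angle. So the relations given by divisors of characters say precisely that $\sum_i\alpha_i\otimes[D_i]=0$ in $M\otimes A_1(\widetilde Y)$. Hence $m$ exists.

Every $T$-curve $C\subset Y$ is the image of some $D$. If $D\to C$ has degree $e$, then $\pi_*[D]=e[C]$ and $\alpha_{C,x}=e\,\alpha_{D,x}$. This gives \eqref{balanced}.
\eop

\begin{proposition}\label{potential}
If $n$ is balanced, then for every valuation $v$ there is an $n$-admissible function on all of $N_\R$.
\end{proposition}

\proof
We first construct such a function near a given point $\nu$. Put $Z=Z(\nu)$. Choose $p\in Z$ that lies in $U_x$ for all $x\in Z^T$, and at which fixed non-zero homogeneous generators of all the rings $k[Z\cap U_x]$ do not vanish. Let $Y=\overline{Tp}$. Then $Y^T=Z^T$, and the rings $k[Y\cap U_x]$ and $k[Z\cap U_x]$ have the same weights. In particular $\sigma_x(Y)=\sigma_x(Z)$.

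Take $m$ as in \eqref{balanced}. Suppose that $\sigma_x(Y)$ and $\sigma_y(Y)$ share a facet. The corresponding curve in $\widetilde Y$ maps onto a $T$-curve $C\subset Y$ with ends $x,y$, and $\alpha_{C,x}$ vanishes on the facet. So $m_x$ and $m_y$ agree there. In a complete fan, any two maximal cones containing a given cone are joined by a chain of such cones in which consecutive ones share a facet. Hence the $m_x$ glue to a function $\psi$ on $N_\R$, equal to $m_x$ on $\sigma_x(Y)$.

On a small ball around $\nu$ put $\varphi(\nu+\eps)=\psi(\eps)$. By Lemma \ref{local}, $\varphi$ is affine on each $P_x$, with linear part $m_x$. Let $\nu+\eps$ be a wall point of type $C$ in this ball. To deduce \eqref{bend} from \eqref{balanced} we must show that $C\subset Y$.

Let $x$ be an end of $C$. By Lemma \ref{local}, $\eps\in\sigma_x(Z)$, and $C\cap U_x$ is cut out in $Z\cap U_x$ by the functions whose weights are positive on $\eps$. As $C$ is not a point, some non-zero weight of $k[Z\cap U_x]$ vanishes on $\eps$. In $Y\cap U_x$ the same functions cut out the spectrum of the semigroup algebra of the weights vanishing on $\eps$. This is a subset of $C$ of positive dimension. So $C\subset Y$, and $\varphi$ is $n$-admissible.

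By \eqref{unique}, the germs of $n$-admissible functions therefore form a torsor under the constant sheaf of affine functions on $N_\R$. Since $N_\R$ is simply connected, this torsor has a global section. The section is locally affine on each convex set $P_x$, hence affine on it. So it is $n$-admissible.
\eop

Call a $T$-curve {\it outer} if it is the type of a wall point for the trivial valuation. For this valuation, the interiors of any two polyhedra $P_x,P_y$ can be joined by a segment that misses $\Sigma$. Hence the outer curves form a connected graph on the vertex set $X^T$.

\begin{lemma}\label{outer}
Let $C$ be an outer curve with an end $x$, and put $\alpha=\alpha_{C,x}$. The space $A_{x,\alpha}$ is one-dimensional. If $f$ spans it, then for every valuation $v$ there is a wall point $\nu$ of type $C$ with $v_\nu(f)=0$.
\end{lemma}

\proof
Let $\nu_0$ be a wall point of type $C$ for the trivial valuation. All weights of $A_x$ are non-negative on $\nu_0$, and the ideal of $C$ is the sum of the $A_{x,\mu}$ with $\langle\mu,\nu_0\rangle>0$. So the subring
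$$R=\bigoplus_{\langle\mu,\nu_0\rangle=0}A_{x,\mu}$$
maps isomorphically onto $k[C\cap U_x]$. Comparing $\nu_0$-degrees, we see that $R$ is the intersection of $A_x$ with the fraction field of $R$. Hence $R$ is normal. Thus $C\cap U_x$ is an affine line, and $R=k[f]$ with $f$ of weight $\alpha$. This proves the first assertion.

The algebra $A_x$ is generated by $f$ and by homogeneous generators $a_i$ of the ideal of $C$. Given $v$, choose $\nu_1$ with $v(f)+\langle\alpha,\nu_1\rangle=0$, and put $\nu=\nu_1+t\nu_0$ with $t\gg0$. Then $v_\nu(f)=0$ and $v_\nu(a_i)>0$ for all $i$. So $\nu\in P_x$, the variety $Z(\nu)$ is contained in $C$, and $f$ does not vanish on it. Hence $Z(\nu)=C$.
\eop

\begin{proposition}\label{exist}
Every balanced function $n$ has the form $C\mapsto\deg(L|_C)$ for a line bundle $L$ on $X$.
\end{proposition}

\proof
Choose a spanning tree in the graph of outer curves, and a root $x_0$. Define eigenfunctions $s_x$ as follows. Put $s_{x_0}=1$. If an edge $C$ of the tree leads away from the root, from $x$ to $y$, take $f=f_{C,x}$ as in Lemma \ref{outer} and put
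\begin{equation}\label{sections}
s_y=s_x\cdot f_{C,x}^{\;n(C)} .
\end{equation}

Let $v$ be any valuation. By Proposition \ref{potential} there is an $n$-admissible function $\varphi$ on $N_\R$, with affine pieces $\ell_x$. We may assume that $\ell_{x_0}=0$. We claim that
\begin{equation}\label{pieces}
\ell_x(\nu)=v_\nu(s_x)\qquad\text{for all $x\in X^T$ and $\nu\in N_\R$.}
\end{equation}
Indeed, take an edge $C$ as in \eqref{sections}. The affine functions $\ell_y-\ell_x$ and $\nu\mapsto n(C)\,v_\nu(f_{C,x})$ both vanish at the wall point given by Lemma \ref{outer}. By \eqref{bend} they have the same linear part, so they are equal. Now \eqref{pieces} follows by induction along the tree.

Let $x,y$ be any two fixed points, and let $E$ be a prime divisor meeting $U_x\cap U_y$. For $v=\ord_E$ we have $0\in P_x\cap P_y$. Therefore \eqref{pieces} gives
$$\ord_E(s_x)=\varphi(0)=\ord_E(s_y).$$
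By normality, $s_y/s_x$ is a unit on $U_x\cap U_y$. So there is a line bundle $L\subset K$ generated on each $U_x$ by $s_x$.

Let $C$ be any $T$-curve, with ends $x,y$. Choose a valuation $v$ centered at the generic point of $C$. Since $v_0$ agrees with $v$ on eigenfunctions, we have $Z(0)=C$. Thus $0$ is a wall point of type $C$. By \eqref{bend} and \eqref{pieces}, the weight of $s_y/s_x$ is $n(C)\,\alpha_{C,x}$. Comparing with \eqref{degree}, we obtain $\deg(L|_C)=n(C)$.
\eop

\noindent\textbf{End of the proof of Theorem \ref{main}.}
Let $\delta\in A_1(X)^\vee$. By Lemma \ref{toric} and Proposition \ref{exist}, $\delta$ agrees with the degree of some line bundle on all $T$-curves. These curves generate $A_1(X)$, so \eqref{degmap} is surjective. This proves (i).

If \eqref{gkm} has a solution $\lambda$, then $n$ is balanced: take $m=\lambda|_{Y^T}$. So $n$ comes from a line bundle, which is unique by (i). The converse is \eqref{degree}. The graph of $T$-curves is connected, so $n=0$ exactly when $\lambda$ is constant. This proves (ii).
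\eop

\noindent\textbf{Proof of Corollary \ref{cone}.}
By part (iii), the nef cone is the rational polyhedral cone dual to the $T$-curves. This gives the first assertion. Choose a nef line bundle $L$ that vanishes exactly on the face $F$. It is globally generated. Let $g$ be the Stein factorization of the morphism it defines, so that $L$ is a pullback along $g$.

Suppose that $L'$ vanishes on $F$. For $j\gg0$ the bundle $L'\otimes L^j$ is nef and vanishes exactly on $F$. It is globally generated and contracts the same curves as $L$, so it has the same Stein factorization. Hence it is a pullback along $g$, and so is $L'$. The converse is clear.
\eop

\remark Normality cannot be dropped from Theorem \ref{main}. A cuspidal cubic has a $\mathbb G_m$-action with two attractive fixed points, and it carries non-trivial line bundles of degree zero. $\enspace\lozenge$

\section{Projected Richardson varieties.}

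We need two facts about the scheme $\Pi_\Z\subset(G/P)_\Z$. Both are in \cite[\S5]{AP}, and the first rests on \cite{KLS}.

\begin{proposition}\label{model}
{\rm (i)} The scheme $\Pi_\Z$ is $T$-stable, flat and projective over $\Z$. Its geometric fibers are the varieties $\Pi_k$, and these are normal.

{\rm (ii)} There are root curves $C_1,\dots,C_r\simeq\PP^1_\Z$ of $(G/P)_\Z$, contained in $\Pi_\Z$, whose fibers over any algebraically closed field $k$ are exactly the $T$-curves of $\Pi_k$. $\enspace\square$
\end{proposition}

Here a root curve is the standard $T$-stable line that joins the fixed points $wP$ and $s_\alpha wP$, for a root $\alpha$. Its weight is $\pm\alpha$. Thus the fixed points of $\Pi_k$, its $T$-curves and their weights do not depend on $k$. Neither does the group $\ZZ(\Pi_k)$.

By part (i), $\Pi_\Z$ is an integral normal scheme. Its fiber over a prime $p$ is reduced and irreducible, so it is a prime divisor, namely the divisor of the function $p$. Every other prime divisor meets $\Pi_\Q$.
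\medskip

\noindent\textbf{Proof of Theorem \ref{richardson}.}
The variety $\Pi_k$ is normal, and its fixed points are attractive because those of $G/P$ are. So the second map is an isomorphism by Theorem \ref{main}(i). For the first map we will use that the degree of a line bundle on $\PP^1_\Z$ is the same on all fibers.

{\it Surjectivity.} Let $L_k$ be a line bundle on $\Pi_k$, and let $n(C_i)$ be its degree on $C_i$. By Theorem \ref{main}(ii), the equations \eqref{gkm} have a solution. These equations do not depend on the field, so $n$ is balanced for $\Pi_{\Qb}$.

For a fixed point $x=wP$ of $\Pi$, let $U_{x,\Z}$ be the intersection of $\Pi_\Z$ with the translated big cell $wB^-P/P$. This is a $T$-stable affine open subscheme. By Lemma \ref{chart} its geometric fibers are the charts $U_x$. Hence the $U_{x,\Z}$ cover $\Pi_\Z$.

Apply the construction of Proposition \ref{exist} over $\Qb$. The graded rings $A_x$ are defined over $\Q$, so the functions $f_{C,x}$ can be chosen over $\Q$. Then the functions $s_x$ of \eqref{sections} are rational functions on $\Pi_\Z$. Each has non-zero order along only finitely many fibers. After multiplying each $s_x$ by a rational number, we may assume that it has order zero along every fiber.

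The function $s_y/s_x$ is a unit on the generic fiber of $U_{x,\Z}\cap U_{y,\Z}$, and it has order zero along every other fiber. Since $\Pi_\Z$ is normal, it is a unit on $U_{x,\Z}\cap U_{y,\Z}$. So the $s_x$ define a line bundle $L$ on $\Pi_\Z$, of degree $n(C_i)$ on $C_i$. The restriction of $L$ to $\Pi_k$ has the same degrees as $L_k$, and hence is isomorphic to it.

{\it Injectivity.} Suppose that a line bundle $L$ on $\Pi_\Z$ is trivial on $\Pi_k$. Then it has degree zero on all the $C_i$, so it is trivial on $\Pi_{\Qb}$. By flat base change it has a nowhere vanishing section over $\Pi_\Q$. The divisor of this section on $\Pi_\Z$ is a combination of fibers, hence principal. So $L$ is trivial.

{\it Global generation.} Suppose that $L$ is nef on $\Pi_k$. By injectivity, $L$ is the bundle constructed above from a function $n\geq0$. By \eqref{regular}, $s_y/s_x$ is regular on the generic fiber of $U_{x,\Z}$. It has order zero along the other fibers, so it is regular on $U_{x,\Z}$. Thus the $s_y$ are global sections of $L$, and they generate it.
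\eop

\section{Subvarieties of Grassmannians.}

Let $Z$ be a closed subvariety of the Grassmannian of $d$-planes in $k^N$, stable under the diagonal torus $T$, and let $X$ be its normalization. Here $M=\Z^N$, with basis $e_1,\dots,e_N$. For a subset $I\subset\{1,\dots,N\}$ put $e_I=\sum_{i\in I}e_i$.

The $d$-subsets $I$ whose Pl\"ucker coordinate does not vanish identically on $Z$ are the bases of a matroid. This is the matroid of a general point of $Z$. By the Remark after Lemma \ref{chart}, the bases index the fixed points of both $Z$ and $X$, and Theorem \ref{main} applies to $X$.

A $T$-curve of the Grassmannian joins two subsets $I$ and $J=I-i+j$, and its weight at $I$ is $e_J-e_I=e_j-e_i$. If both subsets are bases, this curve lies in the closure of a general orbit in $Z$, see \cite{GGMS}. The $T$-curves of $X$ map onto those of $Z$. They have the same weights as their images, because $e_j-e_i$ is primitive in $M$. So \eqref{gkm} becomes
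\begin{equation}\label{exchange}
\lambda_J-\lambda_I=n(I,J)\,(e_J-e_I)\qquad\text{for all bases $I$ and $J=I-i+j$.}
\end{equation}

\noindent\textbf{Proof of Corollary \ref{matroid}.}
Let $\lambda,n$ satisfy \eqref{exchange}. For a basis $I$, consider the bipartite graph in which $i\in I$ is joined to $j\notin I$ when $I-i+j$ is a basis. Its connected components are the connected components of the matroid \cite[\S4.3]{Ox}.

Two edges of this graph with a common vertex give bases $J,J'$ such that any two of $I,J,J'$ differ by one exchange. The points $e_I,e_J,e_{J'}$ are not collinear, so adding \eqref{exchange} around the triangle gives $n(I,J)=n(I,J')$. Hence, for each component $E$ with at least two elements, $n(I,J)$ takes one value $n_I(E)$ on all the exchanges at $I$ that take place in $E$.

We claim that $n_I(E)=n_J(E)$ whenever $J=I-i+j$ is a basis. If $i,j\in E$, both numbers equal $n(I,J)$. Otherwise, an exchange at $I$ inside $E$ can also be made at $J$, since the matroid is the direct sum of its components. The four bases form a parallelogram, and \eqref{exchange} shows that its opposite sides carry the same value of $n$. This proves the claim. Any two bases are joined by a sequence of exchanges, so $n_I(E)=n(E)$ does not depend on $I$.

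Conversely, any integers $n(E)$ arise from the solution
$$\lambda_I=\sum_E n(E)\,e_{I\cap E}.$$
By Theorem \ref{main}(ii), the numbers $n(E)$ therefore identify $\Pic(X)$ with $\Z^c$. The Pl\"ucker bundle has $n(E)=1$ for every $E$, which gives the last assertion.
\eop

\remark Positroid varieties are the projected Richardson varieties in Grassmannians, and they are normal \cite{KLS}. So Corollary \ref{matroid} computes their Picard groups over every algebraically closed field and, by Theorem \ref{richardson}, over $\Z$. $\enspace\lozenge$

{\footnotesize
\begin{thebibliography}{GGMS}

\bibitem[AH]{AH} K. Altmann, J. Hausen, {\it Polyhedral divisors and algebraic torus actions.} Math. Ann. {\bf 334} (2006), 557--607.

\bibitem[AP]{AP} D. Anderson, S. Payne, {\it On Chow and Picard groups of Richardson varieties.} arXiv:2610.15161.

\bibitem[Br]{Br} M. Brion, {\it Vari\'et\'es sph\'eriques et th\'eorie de Mori.} Duke Math. J. {\bf 72} (1993), 369--404.

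\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, {\it Intersection theory on spherical varieties.} J. Algebraic Geom. {\bf 4} (1995), 181--193.

\bibitem[FS]{FS} W. Fulton, B. Sturmfels, {\it Intersection theory on toric varieties.} Topology {\bf 36} (1997), 335--353.

\bibitem[GGMS]{GGMS} I. Gelfand, M. Goresky, R. MacPherson, V. Serganova, {\it Combinatorial geometries, convex polyhedra, and Schubert cells.} Adv. Math. {\bf 63} (1987), 301--316.

\bibitem[Go]{Go} R. Gonzales, {\it Equivariant operational Chow rings of $T$-linear schemes.} Doc. Math. {\bf 20} (2015), 401--432.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, {\it Equivariant cohomology, Koszul duality, and the localization theorem.} Invent. Math. {\bf 131} (1998), 25--83.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\it Toroidal embeddings I.} Lecture Notes in Math. {\bf 339}, Springer, 1973.

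\bibitem[KLS]{KLS} A. Knutson, T. Lam, D. Speyer, {\it Projections of Richardson varieties.} J. Reine Angew. Math. {\bf 687} (2014), 133--157.

\bibitem[Ma]{Ma} O. Mathieu, {\it Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales.} Ast\'erisque {\bf 159--160} (1988).

\bibitem[Ox]{Ox} J. Oxley, {\it Matroid theory.} Second edition, Oxford University Press, 2011.

\bibitem[Su]{Su} H. Sumihiro, {\it Equivariant completion.} J. Math. Kyoto Univ. {\bf 14} (1974), 1--28.

\end{thebibliography}
}

\end{document}
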